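\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}

\title{Forced mass splitting in the least action problem\\ for incompressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Brenier's relaxation of the least action principle for the incompressible Euler equations, a fluid particle may split among many trajectories. We show that splitting can be unavoidable even when the final configuration is a smooth diffeomorphism isotopic to the identity. In every ellipsoid of dimension at least three that is not a ball, there is an open set of linear, orientation-preserving final configurations for which the minimizer is unique and spreads every interior particle over a segment at every intermediate time. For these data no shortest path exists, even among measurable and non-invertible volume-preserving maps.

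In dimension three we also compute the least action for all linear, orientation-preserving final configurations, by reduction to a geodesic problem on the manifold of $3$-frames in $\R^5$.
\end{abstract}

\medskip
\noindent{\bf Keywords:} Euler equations, least action principle, generalized flows, Monge solutions, Stiefel manifolds

\noindent{\bf MSC2020:} 35Q31, 49Q22, 58D05

\section{Introduction}

Since the work of Arnold \cite{Ar}, the motion of an ideal incompressible fluid has been viewed as a geodesic in the group of volume-preserving diffeomorphisms. A basic problem is then to join the identity to a given configuration $h$ by a path of least action. This is possible when $h$ is close to the identity in a strong norm \cite{EM}. It is not possible in general: Shnirelman \cite{Sh1} found a diffeomorphism of the three-dimensional cube for which no smooth path is minimizing.

The class of paths can be enlarged in two steps. The first replaces diffeomorphisms by measurable volume-preserving maps. The fluid may then be cut and overlaid, but each particle still has one trajectory. The second, due to Brenier \cite{Br1}, replaces maps by probability measures on trajectories, called generalized flows. Each particle may then split, and minimizers exist. The two classes are the Monge and the Kantorovich formulations of one transport problem, with a marginal constraint at each time. Deciding when minimizers are of Monge type is a long-standing problem for multi-marginal transport, see the review in \cite{Fr}. For the data that arise from smooth fluid motions, it takes the following form.

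\begin{quote}
\emph{If $h$ is a smooth volume-preserving diffeomorphism isotopic to the identity, is there always a minimizer that does not split mass?}
\end{quote}

To our knowledge, this question has remained open. Shnirelman's theorem concerns smooth paths, and does not exclude a measurable minimizer. The known splitting minimizers are of two kinds. For the reflection of an interval, Brenier \cite{Br1} found a minimizer that is unique and splits mass. The same example works for a reflection of the cube \cite{Br2}, but this map reverses the orientation. For the half-turn of a disc there are many splitting minimizers \cite{Br1,BFS,Gw}, but the two rigid rotations are minimizers too. A one-dimensional example with discrete time was recently given in \cite{Fr}. As observed in \cite{BF}, among the splitting solutions of \cite{Br1,BFS,Fr} only Brenier's one-dimensional solution is unique. For smooth data, computations suggest that splitting occurs at large times \cite{MM,BCN}.

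In this article we answer the question in the negative, in every dimension $d\geq3$. We begin with the definitions. Let $D\subset\R^d$ be a compact convex set with non-empty interior, and let $\mu$ be the Lebesgue measure on $D$, normalized to have mass one. We denote by $S(D)$ the set of Borel maps $g:D\to D$ with $g\#\mu=\mu$, up to equality almost everywhere.

\begin{definition}[Flows of maps]
A flow of maps is a curve $g\in H^1(0,1;L^2(\mu;\R^d))$ with $g_t\in S(D)$ for all $t$. Its action is $\int_0^1\|\dot g_t\|_{L^2(\mu)}^2\,dt$. We denote by $\Delta(f_0,f_1)^2$ the infimum of the action over flows of maps with $g_0=f_0$ and $g_1=f_1$.
\end{definition}

\begin{definition}[Generalized flows]
Let $h\in S(D)$. A generalized flow with final configuration $h$ is a probability measure $\eta$ on paths $\gamma\in C([0,1];D)$ under which $\gamma(t)$ has law $\mu$ for every $t$, and $\gamma(1)=h(\gamma(0))$ almost surely. Its action is
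$$\A(\eta):=\int\!\!\int_0^1|\dot\gamma(t)|^2\,dt\,d\eta(\gamma),$$
where the inner integral is $+\infty$ if $\gamma\notin H^1$. A minimizer for $h$ is a generalized flow of least action among those with final configuration $h$.
\end{definition}

A flow of maps from $\id$ to $h$ induces a generalized flow with the same action, namely the law of the path $t\mapsto g_t(x)$ when $x$ has law $\mu$. Such generalized flows are called deterministic.

Our domains are the ellipsoids
\begin{equation}\label{e-D}
D=\{x\in\R^d:\ |K^{-1}x|\leq1\},\qquad K=\diag(a_1,\dots,a_d),\quad a_i>0,
\end{equation}
and our final configurations are the linear maps
$$h_R:=KRK^{-1},\qquad R\in SO(d).$$
Each $h_R$ is an analytic volume-preserving diffeomorphism of $D$, and is joined to the identity by a smooth path of such maps. The first main result is the following.

\begin{theorem}\label{t-split}
Let $d\geq3$, and assume that the ellipsoid \eqref{e-D} is not a ball. There is a non-empty open set $\U\subset SO(d)$ such that, for each $R\in\U$:
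\begin{enumerate}
\item There is exactly one minimizer $\eta$ for $h_R$. It is the law of the path
\begin{equation}\label{e-paths}
\gamma(t)=A(t)K^{-1}x+\sqrt{1-|K^{-1}x|^2}\,\cos\theta\;w(t),
\end{equation}
where $x\in D$ and $\theta\in[0,2\pi]$ are independent and uniformly distributed. The curves $A:[0,1]\to\R^{d\times d}$ and $w:[0,1]\to\R^d$ are analytic, and $w(t)\neq0$ for all $t\in(0,1)$.
\item One has $\Delta(\id,h_R)^2=\A(\eta)$, and no flow of maps from $\id$ to $h_R$ attains this value.
\item Every $g\in S(D)$ other than $\id$ and $h_R$ satisfies $\Delta(\id,g)+\Delta(g,h_R)>\Delta(\id,h_R)$.
\end{enumerate}
\end{theorem}

The last statement says that no configuration at all lies between $\id$ and $h_R$. See \cite{DHM} for the role of metric betweenness in the existence of minimizing Euler flows.

The minimizer \eqref{e-paths} is the projection of a rigid motion in a space of higher dimension. To describe such motions, set
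$$\Sigma_N:=\{X\in\R^{d\times N}:\ XX^T=K^2\},\qquad N\geq d.$$
This is a copy of the Stiefel manifold of $d$-frames in $\R^N$. We give it the Riemannian metric induced by the Frobenius norm. The second main result shows that, in dimension three, two additional dimensions always suffice.

\begin{theorem}\label{t-three}
Let $d=3$, let $D$ be any ellipsoid \eqref{e-D}, and let $R\in SO(3)$. Let $X:[0,1]\to\Sigma_5$ be a minimizing geodesic from $(K,0)$ to $(KR,0)$. Then the law of $t\mapsto X(t)z$, with $z$ uniformly distributed on the unit sphere of $\R^5$, is a minimizer for $h_R$, and
$$\Delta(\id,h_R)=\frac1{\sqrt5}\,\mathrm{dist}_{\Sigma_5}\big((K,0),(KR,0)\big).$$
Moreover, there is a pressure $p(t,x)$, quadratic in $x$, such that all minimizers for $h_R$ are concentrated on solutions of $\ddot\gamma=-\nabla p(t,\gamma)$.
\end{theorem}

Geodesics of $\Sigma_3$ are the motions of a free rigid body, and it is classical that they give exact Euler flows in the ellipsoid. Brenier \cite{Br2} used this correspondence to compare the uniqueness of the pressure for fluids and for solids. He pointed out that a shortest rigid motion might fail to be a shortest fluid motion. By Theorem \ref{t-split} this failure occurs in every non-round ellipsoid, and Theorem \ref{t-three} identifies the optimal motion.

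\begin{remark}
Within the class of ellipsoids and linear data, the hypotheses of Theorem \ref{t-split} are sharp. If $d=2$, or if $D$ is a ball, every $h_R$ has a smooth deterministic minimizer, see Remark \ref{r-sharp}. The set $\U$ is open in $SO(d)$ only. We make no claim about nonlinear perturbations of $h_R$, about planar domains, or about the cube.
\end{remark}

Section \ref{s-tools} collects the tools: the comparison of the two classes of flows, the geodesics of $\Sigma_N$, an optimality criterion, and the rigid body equations. Section \ref{s-proofs} contains the proofs, of Theorem \ref{t-split} in Section \ref{s-split} and of Theorem \ref{t-three} in Section \ref{s-three}.

\section{Incompressible flows in an ellipsoid}\label{s-tools}

It will be convenient to consider generalized flows on an interval $[0,T]$ too. A linear change of time multiplies all actions by the same constant, so it preserves minimizers.

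\subsection{Flows of maps and generalized flows}

We recall the compactness property behind the existence theorem of \cite{Br1}. The functional $\gamma\mapsto\int|\dot\gamma|^2$ has compact sublevel sets in $C([0,1];D)$. Hence a sequence of generalized flows with final configuration $h$ and bounded action has a narrowly convergent subsequence. Its limit is a generalized flow with final configuration $h$, and $\A$ is lower semicontinuous along the subsequence.

We also need to know that the two classes of flows give the same infimum. For the cube in dimension $d\geq3$, much stronger approximation results are proved in \cite{Sh2,AF}. We give a direct proof for our domains. It relies on exchanges of adjacent squares, a device found in \cite{Sh1,BG}.

\begin{proposition}\label{p-nogap}
Let $d\geq2$ and let $h\in S(D)$ be Lipschitz. Then $\Delta(\id,h)^2$ is the infimum of $\A$ over generalized flows with final configuration $h$.
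\end{proposition}

\begin{proof}
Only the inequality $\Delta(\id,h)^2\leq\A(\eta)$ needs a proof. The idea is to extract, at a small cost, a random variable independent of the position of the particle. We disregard null sets, and $C$ denotes absolute constants.

Call \emph{motion of size $r$} a Borel family $(m_t)_{t\in[0,1]}$ of measure-preserving maps with $m_0=\id$ and $|m_t(x)-m_s(x)|\leq r|t-s|$. Suppose that motions of sizes $r_1,r_2,\dots$ are given, with $r=\sum r_j<\infty$. Performing them one after another, the $j$-th during a time $r_j/r$, gives a motion of size $r$. Its final map preserves the measure because it is a uniform limit of maps that do.

In a square, let each point travel at constant speed along the boundary of the concentric square through it, covering half of the perimeter in unit time. This preserves area, and realizes the half-turn. After an affine change of variables, the half-turn of any rectangle is realized by a motion of size at most $C$ times the diameter. Two adjacent congruent squares can then be exchanged by translation: apply the half-turn of their union, then the half-turn of each square.

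Now work in $[0,1]^d$, moving only the coordinates $x_1,x_2$. Swapping the binary digits of $x_1$ of ranks $n$ and $n+1$ amounts to exchanging disjoint pairs of adjacent squares of side $2^{-n-1}$. This is a motion of size $C2^{-n}$. Performing the swaps $(n,n+1),(n+1,n+2),\dots$ in succession erases the $n$-th digit, and is again a motion of size $C2^{-n}$. Erase the first digit, then the second digit of the result, then the third digit of the new result, and so on. We obtain a motion $(m_t)$ of size $C$ such that $m_1$ keeps the digits of even rank of $x_1$ and fixes the other coordinates. Let $\vartheta(x)\in[0,1]$ be the number formed by the digits of odd rank of $x_1$. Then $(m_1,\vartheta)$ is uniformly distributed on $[0,1]^d\times[0,1]$.

Fix $r\in(0,1/2)$. Partition $D$, up to a null set, into countably many cubes of side at most $r$, and rescale the construction to each of them. This gives a motion $(m_t)$ of $D$ of size $Cr$ and a function $\vartheta$ with $(m_1,\vartheta)\#\mu=\mu\otimes\mathcal L$, where $\mathcal L$ is the Lebesgue measure on $[0,1]$.

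Let $\eta$ have finite action. Disintegrating $\eta$ with respect to $\gamma(0)$, we find a Borel map $\Gamma:D\times[0,1]\to C([0,1];D)$ with $\Gamma\#(\mu\otimes\mathcal L)=\eta$ and $\Gamma(x,s)(0)=x$ almost everywhere. Set
$$g_t(x):=\begin{cases}
m_{t/r}(x)&0\leq t\leq r,\\
\Gamma(m_1(x),\vartheta(x))\big(\tfrac{t-r}{1-2r}\big)&r\leq t\leq1-r,\\
h(m_{(1-t)/r}(x))&1-r\leq t\leq1.
\end{cases}$$
This is a flow of maps from $\id$ to $h$. Its action is at most $\A(\eta)/(1-2r)+C(1+\mathrm{Lip}(h)^2)\,r$. Let $r\to0$.
\end{proof}

\subsection{Geodesics of $\Sigma_N$}

From now on $D$ is the ellipsoid \eqref{e-D}. The manifold $\Sigma_N$ is compact and analytic, and it is connected for $N>d$. Its tangent space at $X$ is $\{Y:YX^T+XY^T=0\}$, and its normal space is $\{SX:S=S^T\}$. Thus a curve in $\Sigma_N$ is a geodesic if and only if
\begin{equation}\label{e-geo}
\ddot X+H(t)X=0
\end{equation}
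for some symmetric $d\times d$ matrix $H(t)$, which is then equal to $-\ddot XX^TK^{-2}$. Geodesics exist for all times, and both $X$ and $H$ depend analytically on time and on the initial data. See \cite{BCS} for more on this system. We regard $\Sigma_N$ as a subset of $\Sigma_{N+1}$, by adding a zero column. By \eqref{e-geo}, this inclusion maps geodesics to geodesics.

For $N\in\{d,d+1,d+2\}$, let $\sigma_N$ be the projection onto $\R^N$ of the uniform probability on the unit sphere of $\R^{d+2}$. It is invariant under $O(N)$, and its covariance matrix is $I/(d+2)$. By Archimedes' theorem, $\sigma_d$ is the uniform probability on the unit ball of $\R^d$. Consequently $\sigma_{d+1}$ is the law of
\begin{equation}\label{e-sigma}
\big(y,\sqrt{1-|y|^2}\cos\theta\big),
\end{equation}
with $y$ uniform in that ball and $\theta$ an independent uniform angle. Every $X\in\Sigma_N$ is of the form $(K,0)O$ with $O\in O(N)$, hence
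\begin{equation}\label{e-push}
X\#\sigma_N=\mu\qquad\mbox{for all }X\in\Sigma_N,\quad N\leq d+2.
\end{equation}
Let $X:[0,T]\to\Sigma_N$ be a smooth curve with
\begin{equation}\label{e-ends}
X(0)=(K,0),\qquad X(T)=(KR,0).
\end{equation}
Denote by $\eta_X$ the law of the path $t\mapsto X(t)z$ when $z$ has law $\sigma_N$. By \eqref{e-push}, it is a generalized flow with final configuration $h_R$, and
\begin{equation}\label{e-action}
\A(\eta_X)=\frac1{d+2}\int_0^T|\dot X|^2\,dt.
\end{equation}
Brenier's splitting solutions in the interval and in the disc \cite{Br1} are of this form, with $X(t)=(\cos t\,I,\sin t\,I)$.

\subsection{The quadratic form $Q$}

Given a continuous symmetric matrix $H(t)$ on $[0,T]$, consider the equation
\begin{equation}\label{e-jac}
\ddot w+H(t)w=0,\qquad w(t)\in\R^d,
\end{equation}
and the quadratic form
$$Q(w):=\int_0^T\big(|\dot w|^2-w\cdot Hw\big)\,dt,\qquad w\in H^1(0,T;\R^d).$$
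Let $\N$ be the space of solutions of \eqref{e-jac} that vanish at $0$ and $T$. Let $J(t)$ be the matrix solution of \eqref{e-jac} with $J(0)=0$ and $\dot J(0)=I$. Then $\N=\{Je:e\in\ker J(T)\}$. Integration by parts gives
\begin{equation}\label{e-orth}
Q(\xi+w)=Q(\xi)+Q(w)\qquad\mbox{if $\xi$ solves \eqref{e-jac} and $w\in H^1_0$.}
\end{equation}
We write $\ell_1\leq\ell_2\leq\dots$ for the Dirichlet eigenvalues of $-\frac{d^2}{dt^2}-H$, repeated according to multiplicity. By the min-max formula they depend continuously on $T$, and on $H$ in the uniform norm. The form $Q$ is non-negative on $H^1_0$ exactly when $\ell_1\geq0$.

\begin{lemma}\label{l-Q}
Assume $\ell_1\geq0$. A function $w\in H^1_0$ satisfies $Q(w)=0$ if and only if $w\in\N$. Moreover, $J(t)$ is invertible for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
If $Q(w)=0$, then $w$ minimizes $Q$ on $H^1_0$, so it solves \eqref{e-jac}. The converse follows by integration by parts. Suppose that $J(t_0)e=0$ with $t_0\in(0,T)$. The function equal to $Je$ on $[0,t_0]$ and to zero afterwards belongs to $H^1_0$, and $Q$ vanishes on it. It is thus a solution of \eqref{e-jac} that is zero on an interval, whence $e=0$.
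\end{proof}

The next criterion is the sufficient condition for optimality of \cite{Br1,AF}, applied to the pressure $p(t,x)=\frac12x\cdot H(t)x$.

\begin{proposition}\label{p-opt}
Let $N\leq d+2$, and let $X$ be a geodesic of $\Sigma_N$ satisfying \eqref{e-ends}. Assume that $\ell_1\geq0$ for the matrix $H$ in \eqref{e-geo}. Then $\eta_X$ is a minimizer for $h_R$. Every minimizer is concentrated on paths $\gamma$ with $\gamma-\xi_{\gamma(0)}\in\N$, where $\xi_x(t):=X(t)(K^{-1}x,0)$.
\end{proposition}

\begin{proof}
The path $\xi_x$ solves \eqref{e-jac} and joins $x$ to $h_R(x)$. Let $\eta$ be a generalized flow of finite action with final configuration $h_R$. For $\eta$-almost every $\gamma$ we have $\gamma-\xi_{\gamma(0)}\in H^1_0$. Since $\gamma(t)$ has law $\mu$, identity \eqref{e-orth} gives
$$\A(\eta)=\int_0^T\!\!\int x\cdot H(t)x\,d\mu(x)\,dt+\int Q(\xi_x)\,d\mu(x)+\int Q(\gamma-\xi_{\gamma(0)})\,d\eta(\gamma).$$
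The first two terms do not depend on $\eta$, and the third is non-negative. By Lemma \ref{l-Q}, the third vanishes if and only if $\gamma-\xi_{\gamma(0)}\in\N$ almost surely. This holds for $\eta_X$, because all its paths solve \eqref{e-jac}.
\end{proof}

\begin{remark}\label{r-sharp}
Write $R=e^\Omega$ with $\Omega$ antisymmetric, of operator norm at most $\pi$. If $d=2$ or $D$ is a ball, then $\Omega^2$ commutes with $K$. In this case $X(t)=Ke^{t\Omega}$ solves \eqref{e-geo} on $[0,1]$ with $H=-\Omega^2\leq\pi^2I$. Hence $\ell_1\geq0$, and the smooth deterministic flow $\eta_X$ is a minimizer.
\end{remark}

\subsection{The rigid body}\label{s-rigid}

We now write \eqref{e-geo} explicitly for $d=N=3$. For each cyclic permutation $(i,j,l)$ of $(1,2,3)$, set
$$k_i:=\frac{a_j^2-a_l^2}{a_j^2+a_l^2},\qquad c_i:=\frac{2a_ja_l}{a_j^2+a_l^2},\qquad\mbox{so that }c_i^2+k_i^2=1.$$
Let $X=KU$, with $U(t)\in SO(3)$ and $\dot U=\Omega U$, where $\Omega y=\omega\times y$. Then $\ddot X+HX=0$ with
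$$H=-K(\dot\Omega+\Omega^2)K^{-1},\qquad \Omega^2=\omega\omega^T-|\omega|^2I.$$
For example,
$$H_{23}=-\frac{a_2}{a_3}(\omega_2\omega_3-\dot\omega_1),\qquad H_{32}=-\frac{a_3}{a_2}(\omega_2\omega_3+\dot\omega_1).$$
Therefore $H$ is symmetric if and only if $\omega$ solves Euler's equations
\begin{equation}\label{e-euler}
\dot\omega_i=k_i\,\omega_j\omega_l,
\end{equation}
and in that case
\begin{equation}\label{e-H}
H_{ii}=\omega_j^2+\omega_l^2,\qquad H_{jl}=H_{lj}=-c_i\,\omega_j\omega_l.
\end{equation}
For $d>3$ we let $U$ act as the identity on the last $d-3$ coordinates. This gives a geodesic of $\Sigma_d$, whose matrix $H$ is \eqref{e-H} completed by zeros.

\section{Proofs of the main results}\label{s-proofs}

\subsection{Mass splitting -- Proof of Theorem \ref{t-split}}\label{s-split}

We first show that a geodesic of $\Sigma_{d+1}$ that leaves $\Sigma_d$, and for which $\ell_1=0<\ell_2$, gives the only minimizer. We then find a rigid motion with $\ell_1=0<\ell_2$, and finally we push it out of $\Sigma_d$ by a bifurcation argument.

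The first lemma rests on the classical principle that infinitely many projections determine a compactly supported measure, see \cite{Re}.

\begin{lemma}\label{l-unique}
Let $X=(A,w)$ be a geodesic of $\Sigma_{d+1}$ satisfying \eqref{e-ends}, where $w$ denotes the last column. Assume that $w\not\equiv0$ and $\ell_2>0$. Then $\eta_X$ is the unique minimizer for $h_R$, and $w(t)\neq0$ for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
The column $w$ is a non-zero element of $\N$, so $0$ is an eigenvalue. Since $\ell_2>0$, we get $\ell_1=0$ and $\N=\R w$. By Lemma \ref{l-Q}, $w(t)=J(t)\dot w(0)$ does not vanish in $(0,T)$.

By Proposition \ref{p-opt}, $\eta_X$ is a minimizer, and any minimizer $\eta$ is concentrated on the paths $t\mapsto X(t)z$ with $z\in\R^{d+1}$. The linear map $z\mapsto X(\cdot)z$ is injective, because $X(0)=(K,0)$ and $w\not\equiv0$. Hence $\eta$ is the image under this map of a probability measure $\nu$ on $\R^{d+1}$. The support of $\nu$ is compact, since the paths stay in $D$. Incompressibility and \eqref{e-push} give $X(t)\#\nu=X(t)\#\sigma_{d+1}$ for all $t$. For each integer $n\geq1$, the polynomial
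$$P_n(\zeta):=\int(\zeta\cdot z)^n\,d(\nu-\sigma_{d+1})(z),\qquad\zeta\in\R^{d+1},$$
thus vanishes on the range of $X(t)^T$, that is, on the hyperplane $(\ker X(t))^\perp$.

The line $\ker X(t)$ depends continuously on $t$. It is the last coordinate axis for $t=0$, and it is a different line whenever $w(t)\neq0$. So $P_n$ vanishes on infinitely many distinct hyperplanes, and $P_n\equiv0$. The compactly supported measures $\nu$ and $\sigma_{d+1}$ have the same moments, hence they are equal.
\end{proof}

For a steady half-turn about a principal axis one has $\ell_1=\ell_2=0$. The next lemma shows that a small precession separates these two eigenvalues. This is where the hypotheses on $D$ are used.

\begin{lemma}\label{l-simple}
Let $d\geq3$, and assume that $D$ is not a ball. There is a geodesic $X_0:[0,\pi]\to\Sigma_d$ with $X_0(0)=K$ for which $\ell_1=0<\ell_2$.
\end{lemma}

\begin{proof}
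Relabel the axes so that $a_2\neq a_3$, that is, $k_1\neq0$. We work on the interval $[-\pi/2,\pi/2]$, with its $L^2$ product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and translate time at the end. Set $\varphi(t):=\cos t$, and let $G$ be the inverse of $-\frac{d^2}{dt^2}$ with Dirichlet conditions. Its eigenvalues are $1/n^2$ for $n\geq1$, so $0\leq G\leq1$.

Consider the geodesic of Section \ref{s-rigid} with $\omega(0)=(0,\delta,\kappa)$ and $U(-\pi/2)=I$. For $\delta=0$ one has $H=\diag(\kappa^2,\kappa^2,0,\dots,0)$, and $\ell_1=1-\kappa^2$ changes sign at $\kappa=1$. By continuity there is a sequence $(\delta,\kappa)\to(0,1)$, with $\delta>0$, along which $\ell_1=0$. It suffices to prove that $\dim\N=1$ for some term of this sequence. Suppose instead that $\dim\N\geq2$ for all of them.

Write $\omega_1=\delta\alpha_\delta$ and $\omega_2=\delta\beta_\delta$. By \eqref{e-euler}, $\omega_3\to1$ uniformly, and $(\alpha_\delta,\beta_\delta)$ converges uniformly to the solution of
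$$\dot\alpha=k_1\beta,\qquad\dot\beta=k_2\alpha,\qquad\alpha(0)=0,\quad\beta(0)=1.$$
The function $\alpha$ is odd, since $\ddot\alpha=k_1k_2\alpha$ and $\alpha(0)=0$.

The matrix $H$ converges uniformly to $\diag(1,1,0,\dots,0)$, whose space $\N$ is spanned by $\varphi e_1$ and $\varphi e_2$. For each term of the sequence, choose two elements of $\N$ whose derivatives at $-\pi/2$ are orthonormal. Along a subsequence, they converge uniformly to a basis of the limit space. Taking fixed linear combinations, we obtain $u,v\in\N$, depending on $\delta$, such that
$$u\to\varphi e_1,\qquad v\to\varphi e_2\qquad\mbox{uniformly.}$$
By \eqref{e-H}, the first three components of any $w\in\N$ satisfy
\begin{align}
-\ddot w_1-\omega_3^2w_1&=\delta^2\Big(\beta_\delta^2w_1-c_3\alpha_\delta\beta_\delta w_2-c_2\alpha_\delta\omega_3\frac{w_3}\delta\Big),\label{e-w1}\\
-\ddot w_2-\omega_3^2w_2&=\delta^2\Big(\alpha_\delta^2w_2-c_3\alpha_\delta\beta_\delta w_1-c_1\beta_\delta\omega_3\frac{w_3}\delta\Big),\label{e-w2}\\
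\Big(-\frac{d^2}{dt^2}-\delta^2(\alpha_\delta^2+\beta_\delta^2)\Big)\frac{w_3}\delta&=-\omega_3\,(c_2\alpha_\delta w_1+c_1\beta_\delta w_2).\label{e-w3}
\end{align}
For small $\delta$, the Dirichlet operator in \eqref{e-w3} is invertible, and its inverse converges to $G$ in norm. Hence
$$u_3/\delta\to-c_2G(\alpha\varphi),\qquad v_3/\delta\to-c_1G(\beta\varphi)\qquad\mbox{in }L^2.$$
Multiply \eqref{e-w1}, written for $u$, by $v_2$. Multiply \eqref{e-w2}, written for $v$, by $u_1$. After integration the two left-hand sides coincide. We equate the right-hand sides, divide by $\delta^2$ and pass to the limit, to get
$$\|\beta\varphi\|^2+c_2^2\langle\alpha\varphi,G(\alpha\varphi)\rangle=\|\alpha\varphi\|^2+c_1^2\langle\beta\varphi,G(\beta\varphi)\rangle.$$
Since $0\leq G\leq1$ and $c_1^2=1-k_1^2$, this implies
\begin{equation}\label{e-upper}
k_1^2\|\beta\varphi\|^2\leq\|\alpha\varphi\|^2.
\end{equation}
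On the other hand, $\alpha\varphi$ is odd and belongs to $H^1_0$. It is thus orthogonal to the first eigenfunction $\varphi$, and $\|(\alpha\varphi)'\|^2\geq4\|\alpha\varphi\|^2$. Integrating the identity $((\alpha\varphi)')^2=\dot\alpha^2\varphi^2+(\alpha^2\varphi)'\varphi'$ by parts, we find
$$k_1^2\|\beta\varphi\|^2=\|\dot\alpha\varphi\|^2=\|(\alpha\varphi)'\|^2-\|\alpha\varphi\|^2\geq3\|\alpha\varphi\|^2.$$
Together with \eqref{e-upper}, this forces $k_1\beta\equiv0$. That is impossible, because $k_1\neq0$ and $\beta(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-split}]
\emph{Step 1: bifurcation.} We follow the scheme of bifurcation from a simple eigenvalue \cite{CR}. Let $X_0$ be given by Lemma \ref{l-simple}, and write $\dot X_0(0)=K\Omega_0$. The matrix $\Omega_0$ is antisymmetric. It is non-zero, since $\ell_1>0$ for a constant geodesic.

For $\Omega$ antisymmetric and $b\in\R^d$, the matrix $(K\Omega,b)$ is tangent to $\Sigma_{d+1}$ at $(K,0)$. Let $X(t;\Omega,b)$ be the geodesic with these initial data, and let $J(t;\Omega,b)$ be the associated matrix solution of \eqref{e-jac}. By \eqref{e-geo}, the last column of $X(t;\Omega,b)$ is $J(t;\Omega,b)\,b$. Also $X(t;\Omega_0,0)=(X_0(t),0)$.

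Write $J_0(t):=J(t;\Omega_0,0)$. By Lemma \ref{l-simple}, the kernel of $J_0(\pi)$ is spanned by one unit vector $e_0$. Set $\psi:=J_0e_0$, and consider the analytic map
$$F(T,e;\Omega,\varepsilon):=J(T;\Omega,\varepsilon e)\,e\in\R^d,\qquad e\in e_0+e_0^\perp.$$
It vanishes at $(\pi,e_0;\Omega_0,0)$. At this point, its differential with respect to $(T,e)$ is
$$(\tau,f)\in\R\times e_0^\perp\ \longmapsto\ \tau\dot\psi(\pi)+J_0(\pi)f.$$
Since $H$ is symmetric, the Wronskian $\dot\psi\cdot J_0f-\psi\cdot\dot J_0f$ is constant, and it vanishes at $t=0$. At $t=\pi$ this gives $\dot\psi(\pi)\cdot J_0(\pi)f=0$. Moreover $\dot\psi(\pi)\neq0$, and $J_0(\pi)$ is injective on $e_0^\perp$. The differential is therefore injective, hence invertible.

The implicit function theorem gives analytic functions $T(\Omega,\varepsilon)$ and $e(\Omega,\varepsilon)$, defined near $(\Omega_0,0)$, that solve $F=0$. The last column $w$ of the geodesic $X:=X(\cdot\,;\Omega,\varepsilon e)$ then vanishes at time $T$. Thus $X(T)=(KR,0)$ for an orthogonal matrix $R=R(\Omega,\varepsilon)$. Near $(\Omega_0,0)$, continuity gives $\det R=1$ and $\ell_2>0$ on $[0,T]$. For $\varepsilon\neq0$ we have $\dot w(0)=\varepsilon e\neq0$, so Lemma \ref{l-unique} applies. After rescaling time to $[0,1]$, and in view of \eqref{e-sigma}, this proves statement 1 for $R(\Omega,\varepsilon)$.

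\emph{Step 2: these matrices fill an open set.} Restrict $(\Omega,\varepsilon)$ to the pairs near $(\Omega_0,0)$ with $|\Omega|=|\Omega_0|$ and $\varepsilon>0$. They form a manifold of the same dimension as $SO(d)$. We claim that the continuous map $(\Omega,\varepsilon)\mapsto R$ is injective on it.

By Step 1, $R$ determines the minimizer on $[0,1]$. Under this minimizer,
$$\gamma(0)=Ky,\qquad\dot\gamma(0)=T(K\Omega y+\varepsilon s\,e),$$
where $(y,s)$ has law $\sigma_{d+1}$. The conditional mean of $s$ given $y$ is zero. Hence the conditional mean of $\dot\gamma(0)$ given $\gamma(0)$ determines $T\Omega$. Since $|\Omega|$ is fixed, it determines both $T$ and $\Omega$. The component of $\dot\gamma(0)-TK\Omega y$ along $e_0$ is $T\varepsilon s$, and its variance determines $\varepsilon$. This proves the claim. By invariance of domain, the image $\U$ of the map is open in $SO(d)$.

\emph{Step 3: flows of maps.} Let $R\in\U$, and let $\eta$ be the minimizer. Proposition \ref{p-nogap} gives $\Delta(\id,h_R)^2=\A(\eta)$. Fix $t\in(0,1)$. By \eqref{e-paths}, the conditional law of $\gamma(t)$ given $\gamma(0)=x$ has no atoms when $x$ is in the interior of $D$. Hence
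\begin{equation}\label{e-nograph}
\mbox{the law of $(\gamma(0),\gamma(t))$ under $\eta$ is not of the form $(\id,g)\#\mu$.}
\end{equation}
A flow of maps from $\id$ to $h_R$ with action $\A(\eta)$ would induce $\eta$, by uniqueness, which contradicts \eqref{e-nograph}. This proves statement 2.

Finally, let $g\in S(D)$ be different from $\id$ and $h_R$. The numbers $\Delta_1:=\Delta(\id,g)$ and $\Delta_2:=\Delta(g,h_R)$ are positive, because $\Delta$ dominates the $L^2$ distance. Suppose that $\Delta_1+\Delta_2\leq\Delta(\id,h_R)$, and set $t:=\Delta_1/(\Delta_1+\Delta_2)$. Take almost optimal flows of maps from $\id$ to $g$ and from $g$ to $h_R$, rescale them to $[0,t]$ and $[t,1]$, and concatenate them. This gives flows of maps $g^n$ from $\id$ to $h_R$ with $g^n_t=g$, whose actions converge to
$$\frac{\Delta_1^2}t+\frac{\Delta_2^2}{1-t}=(\Delta_1+\Delta_2)^2\leq\A(\eta).$$
A subsequence of the induced generalized flows converges narrowly to a minimizer, that is, to $\eta$. Along the sequence the law of $(\gamma(0),\gamma(t))$ is always $(\id,g)\#\mu$, so the same holds for $\eta$. This contradicts \eqref{e-nograph}, and proves statement 3.
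\end{proof}

\subsection{Dimension three -- Proof of Theorem \ref{t-three}}\label{s-three}

We first minimize in $\Sigma_7$, where one column is always unused. Variations in that column yield the optimality criterion, as in the low-rank approach to semidefinite programming \cite{BM}. An orientation argument then shows that five columns are enough.

\begin{proof}[Proof of Theorem \ref{t-three}]
Let $X:[0,1]\to\Sigma_7$ be a minimizing geodesic from $(K,0)$ to $(KR,0)$, with matrix $H$. Its last four columns belong to $\N$. Right multiplication by $\diag(I_3,O)$, with $O\in O(4)$, is an isometry of $\Sigma_7$ that changes neither the endpoints nor $H$. We may therefore assume that the last $4-\dim\N$ columns of $X$ vanish identically. Since $\dim\N\leq3$, this includes the seventh column.

We show that $\ell_1\geq0$. Let $w\in C_c^\infty((0,1);\R^3)$, and let $Y$ be the matrix with seventh column $w$ and all other columns zero. Then $YX^T=0$, so $Y(t)$ is tangent to $\Sigma_7$ at $X(t)$. For small $\varepsilon$, let $X_\varepsilon(t)$ be the nearest point to $X(t)+\varepsilon Y(t)$ in $\Sigma_7$. This curve has the same endpoints as $X$, and $X_\varepsilon=X+\varepsilon Y+O(\varepsilon^2)$ in $C^1$. Extend $Q$ to matrices by summing over the columns. The quantity $\mathrm{tr}(X_\varepsilon^THX_\varepsilon)=\mathrm{tr}(HK^2)$ does not depend on $\varepsilon$. Using \eqref{e-orth}, we get
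$$0\leq\int_0^1\big(|\dot X_\varepsilon|^2-|\dot X|^2\big)\,dt=Q(X_\varepsilon)-Q(X)=Q(X_\varepsilon-X)=\varepsilon^2Q(w)+o(\varepsilon^2).$$
By density, $Q\geq0$ on $H^1_0$.

We next show that $\dim\N\leq2$. Otherwise $J(1)=0$. Let $A$ be the matrix of the first three columns of $X$. The Wronskian $A^T\dot J-\dot A^TJ$ is constant. Comparing its values at $0$ and $1$ gives $K=(KR)^T\dot J(1)$, so that $\det\dot J(1)=1$. Hence $\det J(t)=(t-1)^3(1+o(1))$ is negative for $t<1$ close to $1$. But $\det J(t)=t^3(1+o(1))$ is positive for small $t>0$. So $\det J$ vanishes somewhere in $(0,1)$, which contradicts Lemma \ref{l-Q}.

The last two columns of $X$ thus vanish, and $X$ lies in $\Sigma_5$. In particular, the distance between the two endpoints is the same in $\Sigma_5$ and in $\Sigma_7$. Every minimizing geodesic of $\Sigma_5$ between them is then minimizing in $\Sigma_7$, and has a zero seventh column. By the argument above, it satisfies $\ell_1\geq0$. Proposition \ref{p-opt} shows that the associated generalized flow is a minimizer, and that all minimizers are concentrated on solutions of $\ddot\gamma=-\nabla p(t,\gamma)$, with $p(t,x)=\frac12x\cdot H(t)x$. The formula for $\Delta(\id,h_R)$ follows from \eqref{e-action} and Proposition \ref{p-nogap}.
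\end{proof}

\end{document}
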